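\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathcal T_0}
\newcommand{\pog}{\langle G,m\rangle}
\newcommand{\Fl}{\mathcal F}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{A periodic Laman theorem on the $d$-dimensional fixed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ross characterized the gain graphs that are generically minimally rigid on the two-dimensional fixed torus. We extend her theorem to every dimension $d$, for gain graphs in which adjacent vertices are joined by $d-1$ edges with affinely independent gains. This condition is empty when $d=2$. We give a formula for the generic rank, computable in deterministic polynomial time. For an arbitrary graph with $d-1$ affinely independent candidate gains on each edge, we deduce exactly when some choice of gains is minimally rigid. This contains both Ross's theorem and Whiteley's theorem on unions of spanning trees. Replacing $d-1$ by $d-2$ in either result gives a problem that contains all of three-dimensional fixed-torus rigidity. For minimal rigidity alone, our counts remain valid with only $d-2\sqrt d+O(1)$ parallel edges, and this bound is sharp up to the additive constant.
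\end{abstract}

\section{Introduction}

A crystal can be modelled as an infinite bar-joint framework in $\R^d$ that is invariant under a lattice of translations. If the lattice is held fixed and only periodic motions are allowed, the model becomes a finite framework on the \emph{fixed torus} $\Tor^d$. Its combinatorial data form a \emph{gain graph} $\pog$, in which the label $m_e\in\Z^d$ of an edge records which translate of one endpoint is joined to the other. The basic problem is to decide from $\pog$ whether a generic realization is rigid.

Ross \cite{Ross} solved this problem for $d=2$. To our knowledge, no comparable characterization of bar-joint frameworks with prescribed gains is known for $d\ge3$. In this paper we identify a hypothesis that is automatic in the plane, and under which the problem can be solved in every dimension.

The hypothesis concerns parallel edges, which are common in crystals with small unit cells. The difference of the constraints of two parallel edges does not depend on the positions of the vertices. We call a gain graph \emph{thick} if these differences confine the relative velocity across each edge to a plane. This holds if adjacent vertices are always joined by $d-1$ edges with affinely independent gains. Thus every gain graph is thick when $d=2$, and every gain graph whose edges are doubled, with distinct gains, is thick when $d=3$. The planes may vary arbitrarily from edge to edge. We prove three results.

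\begin{itemize}
\item A formula for the generic rank of every thick gain graph, and a Laman-type characterization of minimal rigidity (Theorem~\ref{thm:main}).
\item For any graph, simple or not, with a list of $d-1$ affinely independent gains on each edge, a necessary and sufficient condition for some choice from the lists to be minimally rigid (Theorem~\ref{thm:lists}).
\item For $d\ge3$, the counts still characterize minimal rigidity when adjacent vertices are joined by at least $d-2\sqrt d+7$ edges. For $d\ge7$ they can fail with $d-\lceil2\sqrt d\rceil+2$ edges (Theorem~\ref{thm:sqrt} and Proposition~\ref{prop:sharp}).
\end{itemize}

The proofs do not use inductive constructions. We multiply a stress by a motion to obtain a flow that is orthogonal to every bar, and then count the dimensions of spaces of flows. In particular, we do not assume Laman's theorem or Ross's theorem.

\subsection{Results in context}

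Our starting point is the following pair of theorems. The first holds in every dimension but leaves the gains free. The second prescribes the gains but holds only in the plane.

\begin{thm}[Whiteley \cite{Wh88}]\label{thm:Wh}
A multigraph has a gain assignment and a realization that are minimally rigid on $\Tor^d$ if and only if it is $(d,d)$-tight.
\end{thm}

\begin{thm}[Ross \cite{Ross}]\label{thm:Ross}
A gain graph $\pog$ is generically minimally rigid on $\Tor^2$ if and only if $G$ is $(2,2)$-tight and every $(2,2)$-tight subgraph with an edge contains a cycle of non-zero net gain.
\end{thm}

Theorem~\ref{thm:Ross} was obtained independently by Malestein and Theran \cite{MT}, who also treated the variable torus. It has since been extended to other symmetry groups \cite{Bern,JKT}, to global rigidity \cite{KST}, to $\ell_q$-planes \cite{EKS} and to hyperbolic surfaces \cite{DLM}. All these characterizations are two-dimensional. In higher dimensions there are necessary conditions \cite{Ross14}, an analogue of Theorem~\ref{thm:Wh} for the variable torus \cite{BS}, and characterizations for body-bar frameworks \cite{RossBB,Tan}. The recent proof of Graver's conjecture \cite{Graver}, together with \cite{CJT}, settles generic rigidity of finite frameworks in $\R^3$. It does not cover periodic frameworks, whose translated copies are not in generic position.

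Theorem~\ref{thm:lists} has Theorems~\ref{thm:Wh} and~\ref{thm:Ross} as special cases. We do not characterize \emph{all} rigid gain graphs for $d\geq3$, and Section~\ref{sec:limits} explains where our results stop.

Several ingredients come from earlier work. Lemma~\ref{lem:flow} is a form of the fact that, at a generic configuration, motions lie in the kernel of every stress matrix; see Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT}. In the plane, our transverse flows are the dependences of the parallel redrawing matrix \cite{Wh96}. The rank formula is modelled on that of Lov\'asz and Yemini \cite{LY}.

\subsection{Outline of paper}

Section~\ref{sec:background} fixes notation and separates off the constraints that do not depend on the realization. Section~\ref{sec:flows} proves two lemmas on flows, valid for all gain graphs. Section~\ref{sec:laman} contains the Laman-type theorem and its version for lists. Section~\ref{sec:small} treats graphs with fewer parallel edges. Section~\ref{sec:further} discusses algorithms and the remaining cases.

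\section{Background}\label{sec:background}

\subsection{Graph theory conventions}

Throughout, $d\ge2$ and $G=(V,E)$ is a finite directed multigraph. We assume that $G$ has no loops, since a loop imposes no constraint on the fixed torus. A set $F\subseteq E$ is identified with the subgraph that it forms on its set $V(F)$ of endpoints. The graph is \emph{$(k,\ell)$-sparse} if $|F|\le k|V(F)|-\ell$ for all non-empty $F\subseteq E$. It is \emph{$(k,\ell)$-tight} if also $|E|=k|V|-\ell$. A \emph{bundle} is the non-empty set of all edges joining a given pair of vertices. We direct all edges of a bundle in the same way. Two parallel edges form a cycle.

For $x\colon V\to\R^d$ and an edge $e$ from $i$ to $j$, put $\Delta_ex=x_j-x_i$. A \emph{tension} on $F$ is an element of $(\R^d)^F$ of the form $(\Delta_ex)_{e\in F}$. Equivalently, its signed sum around every cycle is zero. A \emph{flow} on $F$ is an element of $(\R^d)^F$ orthogonal to every tension. Equivalently, inflow equals outflow at every vertex. Every flow is a sum of flows that send a fixed vector around a cycle. If $F$ is connected, the tensions on $F$ with values in a given plane form a space of dimension $2|V(F)|-2$.

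\subsection{Periodic orbit frameworks on $\Tor^d$}

A gain graph $\pog$ assigns a vector $m_e\in\Z^d$ to each edge. The \emph{net gain} of a cycle is the signed sum of its gains. A \emph{realization} is a map $p\colon V\to\R^d$. The edge $e$ then has the edge vector $z_e$, and constrains velocities $u\in(\R^d)^V$ by the equation $\rho_e(u)=0$, where
\[
z_e=\Delta_ep+m_e,\qquad \rho_e(u)=z_e\cdot\Delta_eu .
\]
The forms $\rho_e$ are the rows of the \emph{rigidity matrix} $\mathbf R_0$. The framework is \emph{independent} if these rows are independent. It is \emph{infinitesimally rigid} if $\rank\mathbf R_0=d|V|-d$, so that translations are the only solutions. It is \emph{minimally rigid} if both conditions hold. Taking the lattice to be $\Z^d$ loses nothing: an invertible linear map applied to the lattice and the positions is cancelled by applying its inverse transpose to the velocities.

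From now on $p$ is \emph{generic}, meaning that its coordinates are algebraically independent over $\mathbb Q$. We use two consequences.
\begin{enumerate}[(G1)]
\item A matrix whose entries are polynomials in the positions, with rational coefficients, has its largest rank at $p$. So its rank is the same at all generic realizations and is constant near $p$. Each vector in its left or right kernel at $p$ extends to a smooth family of such vectors near $p$.
\item No $z_e$ is orthogonal to a non-zero rational subspace of $\R^d$.
\end{enumerate}

\subsection{Difference forms and restrictions}\label{sec:restr}

Choose one edge from each bundle, and let $E_0$ be the set of chosen edges. If $e\in E_0$ and $f\ne e$ lies in the same bundle, then
\[
\rho_f(u)-\rho_e(u)=(m_f-m_e)\cdot\Delta_eu .
\]
These \emph{difference forms} do not depend on $p$. Let $W$ be their common kernel, and let $P_e=\{\Delta_eu:u\in W\}$. Neither depends on the choice of $E_0$. We call $\pog$ \emph{thick} if $\dim P_e\le2$ for every edge $e$. Since $P_e$ is orthogonal to the differences of the gains in the bundle of $e$, it suffices that every bundle contains $d-1$ affinely independent gains.

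It will help to allow other choices of these spaces. A \emph{restriction} consists of rational subspaces $W\subseteq(\R^d)^V$ and $P_e\subseteq\R^d$ $(e\in E)$ such that $\Delta_eu\in P_e$ for all $u\in W$ and $e\in E$. The one just defined is the \emph{standard restriction}. Given a restriction and $F\subseteq E$, put
\[
r(F)=\rank\{\rho_e|_W:e\in F\},\qquad
w(F)=\dim\{(\Delta_eu)_{e\in F}:u\in W\}.
\]
A \emph{circuit} is a minimal set $Z$ with $r(Z)<|Z|$. A \emph{motion} of $F$ is a vector $u\in W$ with $\rho_e(u)=0$ for all $e\in F$. As $u$ ranges over the motions of $F$, the tensions $(\Delta_eu)_{e\in F}$ form a space of dimension $w(F)-r(F)$. For the standard restriction, row reduction gives
\begin{equation}\label{eq:reduce}
\rank\mathbf R_0=\codim W+r(E)=\codim W+r(E_0).
\end{equation}

\section{Transverse flows}\label{sec:flows}

Fix a restriction, with no bound on $\dim P_e$. For $C\subseteq E$, let $\Fl(C)$ be the space of flows $\psi$ on $C$ with $\psi_e\in P_e$ for all $e\in C$. This space does not depend on $p$. Define forms on it by
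\[
\sigma_e(\psi)=z_e\cdot\psi_e\qquad(e\in C).
\]
A flow in $\Fl(C)$ is \emph{transverse} if all these forms vanish on it.

\begin{lem}\label{lem:flow}
Let $Z$ be a circuit and let $u$ be a motion of $Z$. Then $Z$ carries a transverse flow with support $\{e\in Z:\Delta_eu\ne0\}$.
\end{lem}

\begin{proof}
There are non-zero scalars $\omega_e$ with $\sum_{e\in Z}\omega_e\rho_e=0$ on $W$. By (G1) they extend to a smooth family of such relations near $p$. Evaluate this relation at the fixed vector $u$, and differentiate with respect to the realization in a direction $h\in(\R^d)^V$. We obtain
\[
\sum_{e\in Z}\omega_e'\,\rho_e(u)+\sum_{e\in Z}\omega_e\,\Delta_eh\cdot\Delta_eu=0 .
\]
The first sum vanishes because $u$ is a motion. Since $h$ is arbitrary, $\psi_e=\omega_e\Delta_eu$ defines a flow on $Z$. It has $\psi_e\in P_e$ and $z_e\cdot\psi_e=\omega_e\rho_e(u)=0$.
\end{proof}

\begin{lem}\label{lem:min}
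Let $C$ be minimal among the supports of non-zero transverse flows.
\begin{enumerate}[(i)]
\item $|C|\ge2$, and any two edges of $C$ lie on a common cycle in $C$.
\item If $\sum_{e\in C}a_e\sigma_e=0$ on $\Fl(C)$, then all the $a_e$ are equal.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A flow vanishes on bridges, and its restriction to a block of the graph is again a flow. By minimality, $C$ is a single block and is not a bridge.

(ii) Let $\psi$ be a transverse flow with support $C$. By (G1) it extends to a smooth family of transverse flows on $C$ near $p$. Its derivative $\psi'$ in a direction $h$ lies in the fixed space $\Fl(C)$, and
\[
\sigma_e(\psi')+\Delta_eh\cdot\psi_e=0\qquad(e\in C).
\]
Multiplying by $a_e$ and summing gives $\sum_ea_e\psi_e\cdot\Delta_eh=0$ for every $h$. So $(a_e\psi_e)$ is a flow, and it is transverse. For any $f\in C$, the transverse flow $((a_e-a_f)\psi_e)$ vanishes on $f$. By minimality it is zero.
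\end{proof}

\section{Gain assignments determine rigidity on $\Tor^d$}\label{sec:laman}

\subsection{Sheets}

Fix a restriction. A \emph{sheet} is a non-empty connected set $F\subseteq E$ such that
\begin{itemize}
\item all edges of $F$ have the same space $P_e=P$, and $\dim P=2$;
\item the net gain of every cycle in $F$ is orthogonal to $P$.
\end{itemize}
A single edge with $\dim P_e=2$ is a sheet. Write $\pi$ for the orthogonal projection onto $P$, and $J$ for a quarter turn of $P$. The second condition says that $(\pi z_e)_{e\in F}$ is a tension. Equivalently, $(J\pi z_e)_{e\in F}$ is a tension, which we call the \emph{rotation} of $F$. By (G2) it is non-zero on every edge.

\begin{prop}\label{prop:nec}
Every $F\subseteq E$ has $r(F)\le w(F)$. Every sheet $F$ has $r(F)\le2|V(F)|-3$.
\end{prop}

\begin{proof}
The forms $\rho_e$ $(e\in F)$ depend only on the tension $(\Delta_eu)_{e\in F}$, which gives the first bound. For a sheet, they factor through the space of $P$-valued tensions on $F$, of dimension $2|V(F)|-2$. On that space they all vanish on the rotation.
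\end{proof}

By \eqref{eq:reduce} and Proposition~\ref{prop:nec}, every independent gain graph satisfies the following conditions, which refer to the standard restriction.
\begin{enumerate}[(C1)]
\item The difference forms are linearly independent.
\item $|F|\le w(F)$ for every $F\subseteq E_0$.
\item $|F|\le2|V(F)|-3$ for every sheet $F\subseteq E_0$.
\end{enumerate}
None of them involves the realization.

\subsection{Periodic Laman theorem on $\Tor^d$}

We can now state the main result. Its proof rests on Propositions~\ref{prop:circuits} and~\ref{prop:rank} below.

\begin{thm}[Periodic Laman theorem in dimension $d$]\label{thm:main}
Let $d\ge2$ and let $\pog$ be thick. Then, at every generic realization on $\Tor^d$,
\[
\rank\mathbf R_0=\codim W+\min\Big\{w(F_0)+\sum_{i=1}^t\big(2|V(F_i)|-3\big)\Big\}.
\]
The minimum is over all partitions of $E$ into a possibly empty set $F_0$ and sheets $F_1,\dots,F_t$, with $t\ge0$. The gain graph is generically independent if and only if (C1)--(C3) hold. It is generically minimally rigid if and only if, in addition, $|E|=d|V|-d$.
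\end{thm}

\begin{proof}
The formula follows from \eqref{eq:reduce} and Proposition~\ref{prop:rank}. By \eqref{eq:reduce}, the rows are independent exactly when (C1) holds and $E_0$ contains no circuit. By Proposition~\ref{prop:circuits}, a circuit in $E_0$ violates (C2) or (C3). The necessity of the three conditions was noted above.
\end{proof}

\begin{prop}\label{prop:circuits}
Consider a restriction with $\dim P_e\le2$ for all $e$, and let $Z$ be a circuit. Then one of the following holds:
\begin{enumerate}[(a)]
\item $w(Z)=r(Z)=|Z|-1$;
\item $Z$ is a sheet and $w(Z)=|Z|=2|V(Z)|-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (a) fails. Then $r(Z)<w(Z)$, so $Z$ has a motion $u$ with $\Delta_eu\ne0$ for some $e\in Z$. By Lemma~\ref{lem:flow}, there is a minimal support $C\subseteq Z$ of a non-zero transverse flow such that $\Delta_eu\ne0$ for all $e\in C$. In particular,
\begin{equation}\label{eq:loose}
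r(C)\le w(C)-1 .
\end{equation}

We next bound $w(C)$. For $e\in C$, the space $P_e\cap z_e^\perp$ is non-zero. By (G2), it is a line and $\dim P_e=2$. The transverse flows on $C$ therefore form a one-dimensional space, since otherwise a non-zero one would vanish on some edge. By Lemma~\ref{lem:min}(ii), the forms $\sigma_e$ have rank $|C|-\varepsilon$ on $\Fl(C)$. Here $\varepsilon=1$ if $\sum_{e\in C}\sigma_e=0$ on $\Fl(C)$, and $\varepsilon=0$ otherwise. Hence $\dim\Fl(C)=|C|+1-\varepsilon$.

Let $\pi_e$ be the orthogonal projection onto $P_e$. The orthogonal complement of $\Fl(C)$ in $\bigoplus_{e\in C}P_e$ is
\[
\mathcal P=\{(\pi_e\Delta_eh)_{e\in C}:h\in(\R^d)^V\},
\]
so $\dim\mathcal P=|C|-1+\varepsilon$. If $h\in W$, then $\pi_e\Delta_eh=\Delta_eh$. Thus the tensions on $C$ that come from $W$ lie in $\mathcal P$. With \eqref{eq:loose}, this gives
\begin{equation}\label{eq:chain}
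r(C)+1\ \le\ w(C)\ \le\ \dim\mathcal P\ =\ |C|-1+\varepsilon\ \le\ |C| .
\end{equation}
So $C$ is dependent, and hence $C=Z$. As $r(Z)=|Z|-1$, equality holds throughout \eqref{eq:chain}. Therefore $\varepsilon=1$, $w(Z)=|Z|$, and \emph{every element of $\mathcal P$ is a tension}.

Let $e,f\in Z$ share a vertex $v$. By Lemma~\ref{lem:min}(i), some cycle in $Z$ contains both. Let $h$ take a value $y\in\R^d$ at $v$ and vanish elsewhere. The signed sum of the corresponding element of $\mathcal P$ around this cycle is $\pm(\pi_ey-\pi_fy)$, and it must vanish. Hence $P_e=P_f$. Since $Z$ is connected, all its edges have the same plane $P$.

It follows that $\mathcal P$ is the space of all $P$-valued tensions on $Z$, so $|Z|=2|V(Z)|-2$. Finally, $\varepsilon=1$ says that $(\pi_ez_e)_{e\in Z}$ is orthogonal to $\Fl(Z)$. It therefore lies in $\mathcal P$ and is a tension. So $Z$ is a sheet.
\end{proof}

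\begin{prop}\label{prop:rank}
For every restriction with $\dim P_e\le2$ for all $e$,
\[
r(E)=\min\Big\{w(F_0)+\sum_{i=1}^t\big(2|V(F_i)|-3\big)\Big\},
\]
where the minimum is over the partitions described in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Proposition~\ref{prop:nec} shows that $r(E)$ is at most the minimum. For the reverse inequality, choose a maximal set $F_0$ with $r(F_0)=w(F_0)$. The motions of $F_0$ form the space
\[
W'=\{u\in W:\Delta_eu=0\text{ for all }e\in F_0\},
\]
which is rational and does not depend on $p$. Let $r'$ and $w'$ belong to the restriction given by $W'$ and the same spaces $P_e$. For $F\subseteq E\setminus F_0$ we have
\[
r(F_0\cup F)=w(F_0)+r'(F),\qquad w(F_0\cup F)=w(F_0)+w'(F).
\]
By the maximality of $F_0$,
\begin{equation}\label{eq:strict}
r'(F)<w'(F)\quad\text{for all non-empty }F\subseteq E\setminus F_0 .
\end{equation}
Let $F_1,\dots,F_t$ be the connected components of the matroid with rank function $r'$ on $E\setminus F_0$. Then $r(E)=w(F_0)+\sum_ir'(F_i)$. It remains to show that each component $F$ is a sheet with $r'(F)=2|V(F)|-3$.

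Suppose that $F=\{e\}$. By \eqref{eq:strict}, $w'(F)>0$, so $r'(F)=1$ by (G2). Then $w'(F)=2$, and hence $\dim P_e=2$, as required.

Suppose that $|F|\ge2$. Any two edges of $F$ lie in a common circuit $Z\subseteq F$. By \eqref{eq:strict}, every such circuit is of type (b) in Proposition~\ref{prop:circuits}. So $F$ is a connected graph and its edges share a plane $P$. Moreover, $W'$ induces all the $P$-valued tensions on $Z$, and $w'(Z)-r'(Z)=1$. Thus every motion of $F$ induces a multiple of the rotation on $Z$. These multiples agree on circuits that share an edge, so every motion of $F$ induces a multiple of $(J\pi z_e)_{e\in F}$.

By \eqref{eq:strict}, some motion induces a non-zero multiple. Hence $(J\pi z_e)_{e\in F}$ is a tension induced by $W'$. So $F$ is a sheet, and $r'(F)=w'(F)-1$.

This argument applies to every generic realization, and these are dense. Consequently $W'$ induces $(J\pi(\Delta_ep+m_e))_{e\in F}$ for \emph{every} $p\in(\R^d)^V$. Taking differences shows that $W'$ induces every $P$-valued tension on $F$. Therefore $w'(F)=2|V(F)|-2$, which completes the proof.
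\end{proof}

\begin{ex}
Let $d=3$, and double each edge of a cycle of length $n\ge3$. Suppose that the two gains in the $i$th bundle differ by $\gamma_i\ne0$. Condition (C1) fails exactly when all the $\gamma_i$ are parallel. Otherwise $w(E_0)=2n-3\ge n$, every non-empty proper subset $F\subset E_0$ has $w(F)\ge2|F|-1$, and every sheet in $E_0$ is a path. So the graph is independent exactly when the $\gamma_i$ are not all parallel. For $n=3$ it is then minimally rigid.
\end{ex}

\begin{ex}
Let $d=4$, and double each edge of $K_4$, using the gains $0$ and $(0,0,a_e,b_e)$. Choose the pairs $(a_e,b_e)$ so that the six difference forms are independent. This is possible because $K_4$ is a union of two spanning trees. The forms force the last two coordinates of $u$ to be constant. So the graph is thick, although its bundles have only $d-2$ edges. It has $4|V|-4$ edges and satisfies (C1) and (C2). But $E_0$ is a sheet that violates (C3), and the rank is $11$.
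\end{ex}

\subsection{Choosing gains from lists}

We now turn to graphs that need not have any parallel edges. Suppose that each edge $e$ has a non-empty list $S_e\subseteq\Z^d$ of permitted gains. Let $P_e$ be the orthogonal complement of the differences of elements of $S_e$. Define sheets using these spaces and any choice of gains from the lists; the choice does not affect which sets are sheets.

\begin{thm}\label{thm:lists}
Let $|E|=d|V|-d$, and suppose that every list $S_e$ contains $d-1$ affinely independent vectors. There are gains $m_e\in S_e$ for which $\pog$ is generically minimally rigid on $\Tor^d$ if and only if the following holds. For all pairwise disjoint sets $F_0,F_1,\dots,F_t\subseteq E$ such that $F_1,\dots,F_t$ are sheets,
\begin{equation}\label{eq:lists}
\sum_{i=0}^t|F_i|\ \le\ \codim U+\sum_{i=1}^t\big(2|V(F_i)|-3\big),
\end{equation}
where $U$ is the space of all $u\in(\R^d)^V$ with $\Delta_eu=0$ for $e\in F_0$ and $\Delta_eu\in P_e$ for $e\in F_1\cup\dots\cup F_t$.
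\end{thm}

\begin{proof}
Let $B_e$ be the set of rows that the edge $e$ can have as its gain ranges over $S_e$. Rado's theorem \cite{Rado} states that one can choose independent vectors, one from each $B_e$, if and only if $\bigcup_{e\in F}B_e$ has rank at least $|F|$ for every $F\subseteq E$.

Fix $F$. The differences of rows within the sets $B_e$ $(e\in F)$ have the common kernel
\[
W_F=\{u:\Delta_eu\in P_e\text{ for all }e\in F\}.
\]
On $W_F$, all the rows in $B_e$ agree. So the rank of $\bigcup_{e\in F}B_e$ is $\codim W_F+r(F)$, where $r$ belongs to the restriction $(W_F,(P_e))$ of the graph $(V,F)$. We have $\dim P_e\le2$, and $\codim W_F+w(F_0)=\codim U$ for each partition of $F$. By Proposition~\ref{prop:rank}, this rank is the minimum of the right side of \eqref{eq:lists} over all partitions of $F$.
\end{proof}

If every list affinely spans $\R^d$, there are no sheets. Then \eqref{eq:lists} is $(d,d)$-sparsity, and we recover Theorem~\ref{thm:Wh}. If $d=2$ and the lists are singletons, the sheets are the connected subgraphs in which every cycle has net gain zero. Then \eqref{eq:lists} says that $G$ is $(2,2)$-sparse and that its sheets are $(2,3)$-sparse, which is Theorem~\ref{thm:Ross}. For $d=3$, the theorem applies as soon as each edge has two candidate gains.

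The condition becomes purely graph-theoretic in the following case. Suppose that the gain of $e$ is free in a set $I_e$ of at least $d-2$ coordinates and is prescribed in the others. Then $\codim U=\sum_{k=1}^d(|V|-c_k)$, where $c_k$ is the number of components of the graph on $V$ with edge set
\[
F_0\cup\{e\in F_1\cup\dots\cup F_t:k\in I_e\}.
\]

\section{Smaller bundles}\label{sec:small}

In an independent gain graph, (C1) limits how densely large bundles can be packed. For large $d$, this allows us to go well beyond thick graphs.

\begin{thm}\label{thm:sqrt}
Let $d\ge3$, and suppose that every bundle of $\pog$ has at least
\[
\min\{d-1,\ d-2\sqrt d+7\}
\]
edges. Then $\pog$ is generically independent if and only if (C1) and (C2) hold. It is generically minimally rigid if and only if, in addition, $|E|=d|V|-d$.
\end{thm}

\begin{proof}
Only sufficiency needs proof, so assume (C1) and (C2). For $e\in E_0$, let $A_e$ be the span of the gain differences in the bundle of $e$. By (C1), $\dim A_e$ is one less than the size of that bundle. Also by (C1),
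\begin{equation}\label{eq:noflow}
\text{no non-zero flow $\varphi$ on $E_0$ has $\varphi_e\in A_e$ for all $e$,}
\end{equation}
since such a flow would give a relation among the difference forms.

First suppose that every bundle has at least $d-1$ edges. Then $\pog$ is thick. Each edge of a sheet in $E_0$ with plane $P$ has $A_e=P^\perp\neq0$. By \eqref{eq:noflow}, the sheet has no cycle. So (C3) holds, and Theorem~\ref{thm:main} applies.

Otherwise, every bundle has at least $d-2\sqrt d+7$ edges. We use the restriction of $(V,E_0)$ consisting of the standard space $W$ and the spaces $P_e=A_e^\perp$. Then
\[
\dim P_e\le c:=\lfloor2\sqrt d-6\rfloor .
\]
Suppose that $E_0$ contains a circuit $Z$. By (C2), $r(Z)<w(Z)$. So Lemma~\ref{lem:flow} gives a non-zero transverse flow, and we let $C\subseteq E_0$ be a minimal support of such a flow. Put
\[
k=|C|-|V(C)|+1\ge1,\qquad Q_e=\{\psi_e:\psi\in\Fl(C)\},\qquad q_e=\dim Q_e .
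\]
Choose a spanning tree of $C$ of maximum total weight for the weights $q_e$. Let $N$ be the set of the $k$ remaining edges of $C$.

\emph{Step 1: $dk\le3ck+\sum_{e\in C}(c-q_e)$.}
Let $\Sigma\colon\bigoplus_{e\in C}P_e\to(\R^d)^N$ record the signed sums around the $k$ fundamental cycles. Suppose that $(y_f)_{f\in N}$ is orthogonal to its image. Sending each $y_f$ around the fundamental cycle of $f$ gives a flow with values in the spaces $A_e$. By \eqref{eq:noflow}, every $y_f$ is zero. So $\Sigma$ has rank $dk$.

By Lemma~\ref{lem:min}(i), $C$ is either a cycle or a subdivision of a multigraph of minimum degree at least three. That multigraph has at most $3k-3$ edges. In either case, $C$ splits into at most $3k$ paths whose interior vertices have degree two; a cycle counts as one path. The edges of such a path have the same space $Q_e$ and lie on the same fundamental cycles. Their spaces $Q_e$ therefore have the same image under $\Sigma$. Hence the image of $\bigoplus_{e\in C}Q_e$ has dimension at most $3ck$. This subspace has codimension at most $\sum_e(c-q_e)$ in the domain, which proves the inequality.

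\emph{Step 2: $\sum_{e\in C}(c-q_e)\le kc^2/4$.}
For every $F\subseteq C$, we claim that
\begin{equation}\label{eq:hall}
|F|\le\dim\{(\psi_e)_{e\in F}:\psi\in\Fl(C)\}.
\end{equation}
If $F\ne C$, the forms $\sigma_e$ $(e\in F)$ are independent by Lemma~\ref{lem:min}(ii), which gives \eqref{eq:hall}. If $F=C$, they have rank at least $|C|-1$ and a non-zero common kernel, which again gives \eqref{eq:hall}.

The value of a flow on a tree edge $e$ is a signed sum of its values on the edges $f\in N$ in the fundamental cut of $e$. These edges have $q_f\le q_e$, by the choice of the tree. Put $C_j=\{e\in C:q_e\le j\}$. The values of a flow on $C_j$ are then determined by its values on $N\cap C_j$. So \eqref{eq:hall} gives $|C_j|\le\sum_{f\in N\cap C_j}q_f$. Summing over $j=0,\dots,c-1$, we obtain
\[
\sum_{e\in C}(c-q_e)\le\sum_{f\in N}q_f(c-q_f)\le\frac{kc^2}4 .
\]

The two steps give $d\le3c+c^2/4=(c+6)^2/4-9\le d-9$, a contradiction. So $E_0$ contains no circuit, and the rows are independent by \eqref{eq:reduce}.
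\end{proof}

The term $2\sqrt d$ cannot be improved, even if (C3) is imposed as well.

\begin{prop}\label{prop:sharp}
For every $d\ge7$ there is a gain graph with $|E|=d|V|-d$ that satisfies (C1)--(C3), has at least $d-\lceil2\sqrt d\rceil+2$ edges in every bundle, and is not generically rigid.
\end{prop}

\begin{proof}
We compare $\mathbf R_0$ with the \emph{relaxed matrix}. Its rows are the difference forms and the forms $y_e\cdot\Delta_eu$ $(e\in E_0)$, where the vectors $y_e$ are jointly generic. If these rows are independent, then (C1) and (C2) hold, by the argument that proved their necessity.

\emph{A cycle.} Put $b=\lceil2\sqrt d\rceil\ge6$ and $q=\lfloor b/2\rfloor$. Then $3\le q<d$ and $q(b-q)\ge d$. Let $Q$ be spanned by the first $q$ coordinate vectors. Write $Q^\perp=X_1\oplus\dots\oplus X_q$, where each $X_i$ is a coordinate subspace of dimension at most $b-q-1$.

Take vertices $v_1,\dots,v_q$, with indices modulo $q$, and write $u_i$ for the velocity of $v_i$. Join $v_i$ to $v_{i+1}$ by a bundle whose gains are $0$ and the coordinate vectors orthogonal to $Q\oplus X_i$. Each bundle has at least $d-b+2$ edges, and its edge of gain $0$ is placed in $E_0$. There are $(q-1)(d-q)$ difference forms. They say that $u_{i+1}-u_i\in Q\oplus X_i$ for each $i$. Since these vectors sum to zero, this is equivalent to $u_{i+1}-u_i\in Q$ for all $i$.

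\emph{Ties.} Let $\gamma\in\Z^d$ be non-zero, and let $g_1,\dots,g_{d-1}$ be a rational basis of $\gamma^\perp$, indexed cyclically. A \emph{$\gamma$-tie} between distinct vertices $v$ and $v'$ is a path of $d-1$ bundles through $d-2$ new vertices. The gains of the $j$th bundle are $0$ and an integer basis of $\{g_j,g_{j+1}\}^\perp$.

In either matrix, the $j$th bundle confines the relative velocity of its ends to a line in the span of $g_j$ and $g_{j+1}$. The edge vectors along a path are jointly generic, so these lines are generic in their planes. They therefore span $\gamma^\perp$. Hence the equations of the tie can be solved for the new velocities exactly when $\gamma\cdot(u_v-u_{v'})=0$, and the solution is unique. The tie has $(d-1)^2=d(d-2)+1$ edges.

\emph{Linear equations.} Fix a coordinate vector $\gamma'\in Q^\perp$. For each $i\in\{2,\dots,q-1\}$ and each coordinate vector $\gamma\in Q$, add a new vertex. Join it to $v_{i-1}$ by a $(\gamma+\gamma')$-tie and to $v_{i+1}$ by a $(\gamma-\gamma')$-tie. Join it to $v_i$ by one tie for each coordinate vector other than $\gamma'$. Since $\gamma'\cdot u_{i-1}=\gamma'\cdot u_{i+1}$, these $d+1$ ties determine the new velocities and impose the single equation
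\[
\gamma\cdot(u_{i-1}-2u_i+u_{i+1})=0 .
\]
They add $d$ edges for each new vertex, and one edge more. As $(q-1)(d-q)+q+q(q-2)=d(q-1)$, the final graph has $|E|=d|V|-d$.

Now impose all the equations except those of the $q$ chosen edges of the cycle. Up to translation, the solutions are parametrized by $x\in Q$, with
\[
u_2-u_1=\dots=u_q-u_{q-1}=x,\qquad u_1-u_q=-(q-1)x .
\]
In the relaxed matrix, the last $q$ equations make $x$ orthogonal to $q$ generic vectors, so $x=0$. The relaxed rows are therefore independent, and (C1) and (C2) hold. The edges of the cycle have $P_e=Q$, so they lie in no sheet. Sheets of chosen tie edges are acyclic by \eqref{eq:noflow}, so (C3) holds.

In $\mathbf R_0$, the last $q$ equations make $x$ orthogonal to the vectors $p_{v_{i+1}}-p_{v_i}$. These $q$ vectors sum to zero, so some non-zero $x\in Q$ is a solution. Hence the framework is not infinitesimally rigid.
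\end{proof}

\section{Further work and related questions}\label{sec:further}

\subsection{Algorithms}

The rank in Theorem~\ref{thm:main} can be computed in deterministic polynomial time. The spaces $W$ and $P_e$, and each value of the submodular function $w$, are found by linear algebra over $\mathbb Q$. To compute $r$ greedily, we must decide whether $I\cup\{e\}$ is independent, given that $I$ is.

First test whether $|F|\le w(F)$ for all $F\subseteq I\cup\{e\}$, by submodular function minimization \cite{Sch}. If this fails, the set is dependent. If it holds, Proposition~\ref{prop:circuits} shows that any circuit is a $(2,2)$-tight sheet containing $e$. In that case $\dim P_e=2$, and the edges of $I\cup\{e\}$ with plane $P_e$ form a $(2,2)$-sparse graph. Proper subgraphs of the circuit are $(2,3)$-sparse by Proposition~\ref{prop:nec}, so the circuit is the smallest $(2,2)$-tight subgraph containing $e$. It suffices to find that subgraph, if it exists, with the pebble game \cite{LS}, and to check whether it is a sheet. A test of this kind is used in the plane in \cite{BHMT}.

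The condition in Theorem~\ref{thm:lists} can also be tested in polynomial time, when each list is given by an affine basis. One minimizes the submodular function $F\mapsto\codim W_F+r(F)-|F|$.

\subsection{Three-dimensional relative motions}\label{sec:limits}

The natural goal is a characterization for all gain graphs, and we have not reached it. Our formula fails when $\dim P_e=3$. For example, $K_5$ with zero gains in $\R^3$ satisfies (C1)--(C3) and is dependent. In fact, lowering $d-1$ to $d-2$ in Theorem~\ref{thm:main} or Theorem~\ref{thm:lists}, for any $d\ge3$, would solve the whole problem on $\Tor^3$.

To see this, let $\langle H,\mu\rangle$ be a connected gain graph in dimension three, with $n$ vertices and generic rank $s$. Let $S_e\subset\Z^3\times\Z^{d-3}$ consist of $(\mu_e,0)$ and the $d-3$ vectors obtained by adding one of the last $d-3$ coordinate vectors to it. Replace each edge by $d-2$ edges with these gains. The differences force the last $d-3$ coordinates of $u$ to be constant, so the new graph has rank $s+(d-3)(n-1)$.

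For lists, suppose that $H$ has $3n-3$ edges. Add $d-3$ copies of a spanning tree of $H$, and give each edge $e$ and its copies the list $S_e$. By the preceding calculation, no choice of gains is rigid unless $s=3n-3$. If $s=3n-3$, use $(\mu_e,0)$ on $H$, and use the $j$th of the other vectors on the $j$th copy of the tree. This choice is minimally rigid.

\subsection{Other questions}

Theorem~\ref{thm:sqrt} and Proposition~\ref{prop:sharp} determine the least sufficient bundle size up to an additive constant, and its exact value remains open. We have also not extended the Henneberg-type theorem of \cite{Ross}. Finally, one may ask for a version of Theorem~\ref{thm:lists} on the variable torus. There the difference forms depend on the realization, so the reduction \eqref{eq:reduce} is no longer available.

\begin{thebibliography}{99}\small
\bibitem{BHMT} M.~Berardi, B.~Heeringa, J.~Malestein and L.~Theran. Rigid components in fixed-lattice and cone frameworks. In \emph{Proc. 23rd Canadian Conference on Computational Geometry}, 2011.
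\bibitem{Bern} D.~I. Bernstein. Generic symmetry-forced infinitesimal rigidity: translations and rotations. \emph{SIAM J. Appl. Algebra Geom.} 6 (2022).
\bibitem{BS} C.~S. Borcea and I.~Streinu. Minimally rigid periodic graphs. \emph{Bull. London Math. Soc.} 43 (2011).
\bibitem{CJT} K.~Clinch, B.~Jackson and S.~Tanigawa. Abstract 3-rigidity and bivariate $C_2^1$-splines II: combinatorial characterization. \emph{Discrete Analysis} (2022).
\bibitem{Con} R.~Connelly. Generic global rigidity. \emph{Discrete Comput. Geom.} 33 (2005).
\bibitem{DLM} S.~Dewar, A.~La~Porta, R.~Monks, A.~Nixon, K.~Stokes and J.~Vermant. Rigidity on compact surfaces through hyperbolic symmetries. arXiv:2607.05023, 2026.
\bibitem{EKS} J.~Esson, E.~Kastis and B.~Schulze. Non-Euclidean crystallographic rigidity. arXiv:2510.08128, 2025.
\bibitem{GHT} S.~J. Gortler, A.~D. Healy and D.~P. Thurston. Characterizing generic global rigidity. \emph{Amer. J. Math.} 132 (2010).
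\bibitem{JKT} T.~Jord\'an, V.~E. Kaszanitzky and S.~Tanigawa. Gain-sparsity and symmetry-forced rigidity in the plane. \emph{Discrete Comput. Geom.} 55 (2016).
\bibitem{KST} V.~E. Kaszanitzky, B.~Schulze and S.~Tanigawa. Global rigidity of periodic graphs under fixed-lattice representations. \emph{J. Combin. Theory Ser. B} 146 (2021).
\bibitem{LS} A.~Lee and I.~Streinu. Pebble game algorithms and sparse graphs. \emph{Discrete Math.} 308 (2008).
\bibitem{LY} L.~Lov\'asz and Y.~Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982).
\bibitem{MT} J.~Malestein and L.~Theran. Generic combinatorial rigidity of periodic frameworks. \emph{Adv. Math.} 233 (2013).
\bibitem{Graver} \emph{A proof of Graver's maximality conjecture}. arXiv:2612.32313, 2026.
\bibitem{Rado} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13 (1942).
\bibitem{Ross} E.~Ross. Inductive constructions for frameworks on a two-dimensional fixed torus. \emph{Discrete Comput. Geom.} 54 (2015). arXiv:1203.6561.
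\bibitem{RossBB} E.~Ross. The rigidity of periodic body-bar frameworks on the three-dimensional fixed torus. \emph{Phil. Trans. R. Soc. A} 372 (2014).
\bibitem{Ross14} E.~Ross. The rigidity of periodic frameworks as graphs on a fixed torus. \emph{Contrib. Discrete Math.} 9 (2014).
\bibitem{Sch} A.~Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{J. Combin. Theory Ser. B} 80 (2000).
\bibitem{Tan} S.~Tanigawa. Matroids of gain graphs in applied discrete geometry. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{Wh88} W.~Whiteley. The union of matroids and the rigidity of frameworks. \emph{SIAM J. Discrete Math.} 1 (1988).
\bibitem{Wh96} W.~Whiteley. Some matroids from discrete applied geometry. In \emph{Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996.
\end{thebibliography}

\end{document}
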